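\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\II}{I\!I}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Sharp Extrinsic Bounds for All Eigenvalues\\ of the Dirac Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $M^n$ be a closed spin submanifold of Euclidean space, of any codimension,
and put $\ka=\|\II\|_{L^\infty}/\sqrt n$. We show that consecutive eigenvalues
of $|D|$ differ by at most $\ka$ and that the first one is at most $n\ka/2$.
Round spheres give equality at the first eigenvalue and at every gap.
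Moreover, every eigenvalue lies within $(n+2)\ka$ of the value predicted by
Weyl's law. As $k\to\infty$, the error bound for the $k$-th eigenvalue tends to
$\ka/2$, which is optimal. The proofs use three sum rules and no wave equation.
They extend to all Dirac bundles and, with larger constants, to the
Laplace--Beltrami operator.
\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

Upper bounds for Dirac eigenvalues have two main sources, index theory and
explicit test spinors. To describe what they give, let $M$ be a closed connected
Riemannian spin manifold of dimension $n\ge2$, isometrically immersed in $\R^d$.
We write $\II$ for the second fundamental form, $|\II|$ for its Hilbert--Schmidt
norm and $H=\frac1n\tr\II$ for the mean curvature vector. The absolute values of
the Dirac eigenvalues, repeated according to multiplicity, are denoted by
$$
0\le\mu_1\le\mu_2\le\cdots .
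$$

The index method is due to Vafa and Witten \cite{VW}. Baum \cite{Baum} applied it
to the Gauss map of a surface, and Bunke treated arbitrary submanifolds.

\begin{theorem}[Bunke \cite{Bunke}]\label{bunke}
The inequality $\mu_j^2\le 2^{[n/2]}\|\II\|_{L^\infty}^2$ holds for a number of
indices $j$ which is determined by topological data and may be zero.
\end{theorem}

Multiplying eigenspinors by the coordinate functions, Anghel estimated the
distance between consecutive eigenvalues.

\begin{theorem}[Anghel \cite{Anghel}]\label{anghel}
If $S_0$ is the minimum of the scalar curvature, then
$$
\mu_{m+1}^2-\mu_m^2\le n\|H\|_{L^\infty}^2-\frac{S_0}{n}
+\frac4{mn}\sum_{j=1}^m\mu_j^2 .
$$
\end{theorem}

Chen \cite{Chen} refined this to an inequality of Yang type. For large $m$ these
estimates only give $\mu_{m+1}-\mu_m=O(\mu_m)$. A sharp bound for the lowest
eigenvalues was found by B\"ar, who used parallel spinors of the ambient space.

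\begin{theorem}[B\"ar \cite{Baer}]\label{baer}
If $d=n+1$ and $M$ has the induced spin structure, then
$\mu_j^2\le\frac{n^2}{4\vol(M)}\int_M|H|^2$ for $j\le2^{[n/2]}$.
\end{theorem}

For recent work on the equality case of the spherical version see \cite{GY,Zhao},
and for a sharp intrinsic bound on $\mu_1$ see \cite{Baer2}.

Two problems remain after \cite{Baer}. In higher codimension, the estimates there
concern the operator twisted by the normal spinor bundle, not the Dirac operator
of $M$. And the bound for higher eigenvalues in Theorem~5.1 of the arXiv version
does not hold as stated. For $S^2\subset\R^3$ and $k=2$ it asserts
$\mu_6^2\le3$, whereas $\mu_6^2=4$. Its proof controls the Rayleigh quotient on
products of functions and Killing spinors, but not on sums of such products.

We solve both problems in terms of the quantity
$$
\ka=\frac{1}{\sqrt n}\,\|\II\|_{L^\infty(M)},
$$
which equals $1/R$ for a round sphere of radius $R$. The codimension and the spin
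structure are arbitrary.

\medskip\noindent
{\bf Corollary \ref{spin} and Theorem \ref{rigid}.}
{\em We have
$$
\mu_1\le\frac n2\,\ka\qquad\mbox{and}\qquad
\mu_{m+1}-\mu_m\le\ka\quad\mbox{for all }m\ge1 .
$$
Equality holds in the first estimate if and only if $M$ is a round sphere.}
\medskip

On a round sphere every nonzero gap has length exactly $\ka$. The first estimate
replaces the constant $2^{[n/2]}$ of Theorem \ref{bunke} by the optimal one,
$n/4$, and needs no topological assumption. The second replaces the growing bound
of Theorem \ref{anghel} by the optimal constant bound.

Our main result locates each eigenvalue from both sides. Let $\omega_n$ be the
volume of the unit ball in $\R^n$, let $r=2^{[n/2]}$, and let
\begin{equation}\label{wk}
w_k=2\pi\left(\frac{k}{r\,\omega_n\vol(M)}\right)^{1/n}
\end{equation}
be the value of $\mu_k$ predicted by Weyl's law.

\medskip\noindent
{\bf Theorem \ref{weyl}.}
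{\em For every $k\ge1$,
$$
|\mu_k-w_k|\le\min\left\{(n+2)\,\ka,\ \
\frac\ka2+\frac{(n+2)^2\ka^2}{w_k}\right\}.
$$}

The factor $\frac12$ is optimal in every dimension, both for the upper and for
the lower bound. The constant $n+2$ has the correct order of growth.

Boundedness of $\mu_k-w_k$ is equivalent to Weyl's law with the sharp remainder
$O(\la^{n-1})$. This is the theorem of Avakumovi\'c, Levitan and H\"ormander, see
\cite{Hoer}. Its usual proof rests on a parametrix for the wave equation and does
not provide a usable constant. Theorem \ref{weyl} gives the constant, holds from
$k=1$ on, and involves no derivative of the curvature. By Nash's theorem it also
yields an elementary proof of the sharp remainder on every closed spin manifold.

At high frequency the supremum norm of $\II$ can be replaced by its mean square
(Corollary \ref{willmore}). For surfaces this brings in the Willmore functional:
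$$
\limsup_{k\to\infty}\,(\mu_k-w_k)^2\le
\frac{1}{2\,\mathrm{area}(M)}\left(\int_M|H|^2-\pi\chi(M)\right),
$$
with equality for round spheres. The method is not confined to spinors.

\medskip\noindent
{\bf Theorem \ref{laplace}.}
{\em On any closed connected submanifold of $\R^d$ of dimension $n\ge2$, the
square roots of consecutive Laplace eigenvalues differ by at most
$13\|\II\|_{L^\infty}$. Each of them lies within $13(n+2)\|\II\|_{L^\infty}$ of
its Weyl value.}
\medskip

The constant $13$ is not meant to be optimal. For the lowest eigenvalues of a
hypersurface with the induced spin structure, Theorem \ref{baer} remains stronger
than our bounds.

The proofs use the matrix elements of the coordinate functions between
eigenspinors. Two of the identities they satisfy, (\ref{rule1}) and (\ref{rule2})
below, are the known sum rules behind universal eigenvalue inequalities. Their
use together with antisymmetry and convexity goes back to Harrell and Stubbe
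\cite{HS}; see \cite{EHI} for submanifolds and \cite{Chen} for spinors. These two
identities give upper bounds for the counting function. Estimating an excitation
energy by a higher moment is a familiar idea in physics \cite{BLM}.

What appears to be new is that for a Dirac operator the second rule splits into
two, (\ref{first}) and (\ref{second}). The latter says that multiplication by the
coordinates shifts the frequency by at most $\ka$ in the mean square. This bounds
the gaps, and it allows us to estimate the counting function from below as well.

Section 1 derives eigenvalue bounds from abstract sum rules. Section 2 verifies
these rules for Dirac operators. The gaps and the first eigenvalue are treated in
Section 3, Weyl's law in Section 4, and the Laplace--Beltrami operator in
Section 5.

\section{Algebraic Preliminaries}

No geometry enters this section. We fix an integer $n\ge2$ and a sequence
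$0\le\mu_1\le\mu_2\le\cdots$ whose counting function satisfies
$$
N(z):=\#\{j:\mu_j\le z\}\sim\Lambda z^n\qquad(z\to\infty)
$$
for some $\Lambda>0$. Put $w_k=(k/\Lambda)^{1/n}$.

Let $p>0$, and let $g$ be continuous on $[z,\infty)$ with $g(s)\sim s^{p-n}$ as
$s\to\infty$. Summation by parts gives
$\sum_{z<\mu_j\le T}g(\mu_j)\sim n\Lambda T^p/p$, and therefore
\begin{equation}\label{abel}
\lim_{\eps\searrow0}\ \eps\sum_{\mu_j>z}g(\mu_j)\,e^{-\eps\mu_j^p}
=\frac{n\Lambda}{p}.
\end{equation}

Suppose we are given numbers $p_{jk}=p_{kj}\ge0$ with
\begin{equation}\label{growth}
\sum_k(1+\mu_k^4)\,p_{jk}\le C(1+\mu_j^4).
\end{equation}
The matrix $\pi_{jk}:=(\mu_k^2-\mu_j^2)\,p_{jk}$ is antisymmetric, and
$\pi_{jk}\ge0$ for $j<k$. We assume that
\begin{equation}\label{rule1}
\sum_k\pi_{jk}=1
\end{equation}
for all $j$. We define $\tau_j$ and $V_m$ by
\begin{align}
\sum_k\pi_{jk}(\mu_k^2-\mu_j^2)&=\frac4n\,\mu_j^2+\tau_j,\label{rule2}\\
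V_m&=\sum_{j\le m<k}\pi_{jk}(\mu_k-\mu_j)^2 .\nonumber
\end{align}

\begin{lemma}\label{sum}
Let $f_j$ and $b_j$ be real sequences of order $O(e^{-\eps\mu_j})$ for some
$\eps>0$. Then
\begin{equation}\label{master}
\sum_j\Big[f_j+b_j\Big(\frac4n\mu_j^2+\tau_j\Big)\Big]
=\sum_{j<k}\pi_{jk}\big[f_j-f_k+(b_j+b_k)(\mu_k^2-\mu_j^2)\big].
\end{equation}
Moreover, for every $m\ge1$,
\begin{equation}\label{cut}
\sum_{j\le m<k}\pi_{jk}=m,\qquad
\sum_{j\le m<k}\pi_{jk}(\mu_k-\mu_j)\le\sqrt{mV_m},
\end{equation}
and
\begin{equation}\label{gap}
(\mu_{m+1}-\mu_m)^2\le V_m/m .
\end{equation}
\end{lemma}

\begin{proof}
Multiply (\ref{rule1}) by $f_j$ and (\ref{rule2}) by $b_j$, and sum over $j$. The
double series converges absolutely by (\ref{growth}). Combining the terms $(j,k)$
and $(k,j)$ gives (\ref{master}).

Taking $b=0$ and for $f$ the indicator function of $\{1,\dots,m\}$, we get the
first formula in (\ref{cut}). The second follows from the Cauchy--Schwarz
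inequality. Finally, $\mu_k-\mu_j\ge\mu_{m+1}-\mu_m$ whenever $j\le m<k$, which
gives (\ref{gap}).
\end{proof}

We now choose $f$ and $b$ so that the bracket on the right of (\ref{master})
becomes the error of the trapezoidal rule. For $s<t$ we have
\begin{equation}\label{trap}
a(s)-a(t)+\frac{t-s}{2}\big(a'(s)+a'(t)\big)
=\frac12\int_s^t(u-s)(t-u)\,a'''(u)\,du .
\end{equation}
If $a'''\le0$, this quantity lies between
$-\frac18(t-s)^2\big(a''(s)-a''(t)\big)$ and $0$. The functions $a$ used below are
products of an exponential and a negative power, so their derivatives alternate
in sign.

\begin{lemma}\label{above}
Suppose $|\tau_j|\le\beta$ for all $j$, where $\beta\ge1$. Let $z>n/2$ and assume
$V_m\le m$ for $m=N(z)$. Then
$$
N(z)\le\Lambda\,\frac{(z^2+n\beta/4)^{n/2+1}}{z\,(z-n/2)} .
$$
\end{lemma}

\begin{proof}
We may assume $N(z)\ge1$. Put $q=n\beta/4$ and $a(E)=e^{-\eps E}(E+q)^{-n/2}$. In
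(\ref{master}) we take
$$
(f_j,b_j)=
\begin{cases}
\big(a(z^2),\,0\big),&\mu_j\le z,\\[2pt]
\big(a(\mu_j^2),\,\frac12a'(\mu_j^2)\big),&\mu_j>z .
\end{cases}
$$
For $E=\mu_j^2>z^2$, the $j$-th term on the left is at least
$$
a(E)+\frac2n(E+q)\,a'(E)=-\frac{2\eps}{n}(E+q)\,a(E).
$$
By (\ref{abel}) with $p=2$, the sum of these lower bounds tends to $-\Lambda$ as
$\eps\searrow0$.

The bracket on the right vanishes if $\mu_k\le z$. It is nonpositive if
$\mu_j>z$, by (\ref{trap}). If $\mu_j\le z<\mu_k$, it is at most
$$
a(z^2)-a(\mu_k^2)+\tfrac12a'(\mu_k^2)(\mu_k^2-z^2)
\le\tfrac12|a'(z^2)|\,(\mu_k^2-z^2),
$$
again by (\ref{trap}). In this last case
$\mu_k^2-z^2\le2z(\mu_k-\mu_j)+(\mu_k-\mu_j)^2$. So (\ref{cut}) bounds the right
hand side of (\ref{master}) by $\frac12|a'(z^2)|(2z+1)N(z)$.

Letting $\eps\searrow0$ we obtain
$$
N(z)\,(z^2+q)^{-n/2}\left(1-\frac{n(2z+1)}{4(z^2+q)}\right)\le\Lambda .
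$$
Since $q\ge n/4$, the expression in parentheses is at least $z(z-n/2)/(z^2+q)$.
\end{proof}

For the opposite bound the trapezoidal error has the wrong sign. We absorb it by
using $V_m$ at all higher levels.

\begin{lemma}\label{below}
Suppose $|\tau_j|\le\beta$ for all $j$. For $y>0$ put
$$
h=\frac{n(n+3+2\beta)}{8y},\qquad z=y+h,
$$
and assume $V_m\le m$ for all $m\ge\max\{1,N(z)\}$. Then
$$
\left(\frac{N(z)}{\Lambda}\right)^{1/n}\ge y-\frac12-\frac1{2y}.
$$
\end{lemma}

\begin{proof}
For $s\ge z$ define
$$
a(s)=e^{-\eps s}(s-h)^{-n},\qquad b(s)=\frac{a'(s)}{4s},\qquad
c(s)=\frac18a''(s)-b(s).
$$
The functions $a$, $-a'$, $-b$ and $c$ are positive and decreasing. With
$\gamma=-\frac14a'(z)$ we put
$$
(f_j,b_j,c_j)=
\begin{cases}
\big(a(z)+\gamma,\ 0,\ c(z)+\gamma\big),&\mu_j\le z,\\[2pt]
\big(a(\mu_j),\ b(\mu_j),\ c(\mu_j)\big),&\mu_j>z .
\end{cases}
$$
For $j<k$ write $s=\mu_j$, $t=\mu_k$ and $\delta=t-s$. We claim that
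$$
\Theta_{jk}:=f_j-f_k+(b_j+b_k)(t^2-s^2)+(c_j-c_k)\,\delta^2\ge0 .
$$

{\em Case 1: $t\le z$.} Then $\Theta_{jk}=0$.

{\em Case 2: $s>z$.} We have $t^2-s^2=2s\delta+\delta^2=2t\delta-\delta^2$, hence
$$
\big(b(s)+b(t)\big)(t^2-s^2)
=\frac\delta2\big(a'(s)+a'(t)\big)+\delta^2\big(b(s)-b(t)\big).
$$
Therefore
$$
\Theta_{jk}=a(s)-a(t)+\frac\delta2\big(a'(s)+a'(t)\big)
+\frac{\delta^2}8\big(a''(s)-a''(t)\big),
$$
which is nonnegative by (\ref{trap}).

{\em Case 3: $s\le z<t$.} Here $f_j-f_k\ge\gamma$ and $c_j-c_k\ge\gamma$.
Moreover, $b(t)(t^2-s^2)\ge2t\delta\,b(t)\ge-2\gamma\delta$. Thus
$\Theta_{jk}\ge\gamma(1-\delta)^2$.

This proves the claim. The sequence $c_j$ is nonincreasing, and it is constant
for $j\le N(z)$. Hence our assumption gives
$$
\sum_{j<k}\pi_{jk}(c_j-c_k)(\mu_k-\mu_j)^2=\sum_m(c_m-c_{m+1})V_m
\le\sum_m m\,(c_m-c_{m+1})=\sum_jc_j .
$$
Together with (\ref{master}) and the claim this yields
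\begin{equation}\label{pos}
0\le\big(a(z)+c(z)+2\gamma\big)N(z)
+\sum_{\mu_j>z}\Big[a+\frac sn\,a'+\frac18a''+(1+\beta)|b|\Big]_{s=\mu_j}.
\end{equation}

Put $v=s-h$, so that $y\le v\le s$. Then
$$
a'=-\Big(\frac nv+\eps\Big)a,\qquad
a''=\Big(\frac{n(n+1)}{v^2}+\frac{2n\eps}v+\eps^2\Big)a,\qquad
|b|\le\Big(\frac n{4v^2}+\frac\eps{4v}\Big)a .
$$
So the bracket in (\ref{pos}) is at most
$$
a(s)\left(-\frac hv+\frac{n(n+3+2\beta)}{8v^2}-\frac{\eps s}n
+\frac{(n+1+\beta)\eps}{4v}+\frac{\eps^2}8\right).
$$
The first two terms have nonpositive sum, by the choice of $h$. We sum the others
over $\mu_j>z$ and let $\eps\searrow0$. By (\ref{abel}) with $p=1$, the third term
contributes $-\Lambda$ and the fifth contributes $0$. The fourth contributes $0$
because $\sum_{\mu_j>z}(\mu_j-h)^{-n-1}$ converges.

Evaluating $a(z)+c(z)+2\gamma$ at $\eps=0$ and using $z\ge y$, we arrive at
$$
\Lambda\le N(z)\,y^{-n}\left(1+\frac n{2y}+\frac{n(n+3)}{8y^2}\right)
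\le N(z)\,y^{-n}\left(1+\frac1{2y}+\frac1{2y^2}\right)^n .
$$
The lemma follows from $1/(1+u)\ge1-u$.
\end{proof}

\begin{corollary}\label{abstract}
{\rm(a)} If $|\tau_j|\le\ka^2$ and $V_m\le\ka^2m$ for all $j$ and $m$, where
$\ka\ge0$, then for all $k$
$$
|\mu_k-w_k|\le\min\left\{(n+2)\,\ka,\ \
\frac\ka2+\frac{(n+2)^2\ka^2}{w_k}\right\}.
$$
{\rm(b)} If the $\tau_j$ are bounded and $\limsup V_m/m\le\ka^2$, where
$\ka\ge0$, then $\limsup|\mu_k-w_k|\le\ka/2$.
\end{corollary}

\begin{proof}
(a) By (\ref{gap}) we have $\ka>0$. Dividing all $\mu_j$ by $\ka$ and keeping
$\pi_{jk}$ fixed, we may assume $\ka=1$. We use the two lemmas with $\beta=1$ and
write $w=w_k$.

If $y-\frac12-\frac1{2y}\ge w$, then Lemma \ref{below} gives $N(z)\ge k$, that is,
$\mu_k\le y+\frac{n(n+5)}{8y}$. The choices $y=w+\frac12+\frac1{2w}$ and
$y=w+\frac{n+2}2$ yield
$$
\mu_k\le w+\frac12+\frac{(n+1)(n+4)}{8w}\qquad\mbox{and}\qquad\mu_k\le w+n+2 .
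$$

For the other direction let $z\ge n$. We have $-\log(1-x)\le x+x^2$ on
$[0,\frac12]$, so Lemma \ref{above} gives $(N(z)/\Lambda)^{1/n}\le ze^{\xi}$ with
$$
\xi=\frac1{2z}+\frac{3n+2}{8z^2}\le\frac1z\le\frac12 .
$$
From $e^\xi\le1+\xi+\xi^2$ and $n\ge2$ we get
$$
\big(N(z)/\Lambda\big)^{1/n}\le z+\frac12+\frac nz .
$$
If $\mu_k\ge n$, we take $z=\mu_k$. Then $w\le\mu_k+\frac32\le2\mu_k$, and hence
$w-\mu_k\le\frac12+\frac{2n}w$. If $\mu_k<n$, we take $z=n$. Then $w\le n+2$, and
hence $w-\mu_k\le w\le(n+2)^2/w$. In both cases the two required bounds hold.

(b) Let $\ka'>\ka$ and rescale so that $\ka'=1$. Then $V_m\le m$ for large $m$,
and both lemmas apply for large $z$ with some fixed $\beta\ge1$. Lemma
\ref{above} with $z=\mu_k$ gives $w_k\le\mu_k+\frac12+o(1)$. Lemma \ref{below}
with $y=w_k+\frac12+\frac1{2w_k}$ gives $\mu_k\le w_k+\frac12+o(1)$. Now undo the
scaling and let $\ka'\searrow\ka$.
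\end{proof}

\section{Coordinate Functions and Dirac Operator}

Let $x:M\to\R^d$ be an isometric immersion of a closed connected manifold of
dimension $n\ge2$. Let $S\to M$ be a Dirac bundle of complex rank $r$ in the sense
of \cite[Ch.~II.5]{LM}. Thus $S$ is Hermitian, Clifford multiplication by tangent
vectors is skew-adjoint, and the connection is compatible with both structures.
The Dirac operator satisfies
$$
D^2=\nabla^*\nabla+\mathcal R
$$
with a Hermitian endomorphism field $\mathcal R$. We put
\begin{equation}\label{kappa}
\mathcal K=\frac1n\big(n^2|H|^2-4\mathcal R\big),\qquad
\ka^2=\max_M\|\mathcal K\|,\quad\ka\ge0,
\end{equation}
where $\|\cdot\|$ is the operator norm.

For the spinor bundle, $4\mathcal R$ is the scalar curvature. By the Gauss
equation this equals $n^2|H|^2-|\II|^2$. Hence
$$
\mathcal K=\frac1n|\II|^2,
$$
and $\ka$ is the constant of the introduction. The same holds after twisting with
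a flat unitary bundle. Definition (\ref{kappa}) also covers the operator twisted
by the normal spinor bundle, the operator $d+d^*$, and spin$^c$ Dirac operators.

Choose an orthonormal basis of eigensections $\psi_j$ with $D\psi_j=\la_j\psi_j$,
ordered by $\mu_j=|\la_j|$. We use the leading term of the local Weyl law. It
follows from the heat kernel expansion and Karamata's theorem \cite[Ch.~2]{BGV},
and states that for every $f\in C^\infty(M)$
\begin{equation}\label{local}
N(z)\sim\frac{r\,\omega_n\vol(M)}{(2\pi)^n}\,z^n,\qquad
\frac1m\sum_{j=1}^m\int_Mf|\psi_j|^2\longrightarrow\frac1{\vol(M)}\int_Mf .
\end{equation}
In particular, the numbers $w_k$ of Section 1 are given by (\ref{wk}). Define
$$
p_{jk}=\frac1n\sum_{a=1}^d\big|(x_a\psi_j,\psi_k)_{L^2}\big|^2,\qquad
\pi_{jk}=(\mu_k^2-\mu_j^2)\,p_{jk}.
$$
The matrix $p_{jk}$ is symmetric. It satisfies (\ref{growth}) because
$\|D^2(x_a\psi_j)\|\le C(1+\mu_j^2)$.

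\begin{lemma}\label{rules}
Identities {\rm(\ref{rule1})} and {\rm(\ref{rule2})} hold with
$\tau_j=(\mathcal K\psi_j,\psi_j)_{L^2}$. Moreover,
\begin{align}
\sum_k\pi_{jk}(\la_k-\la_j)&=\frac2n\,\la_j,\label{first}\\
\sum_k\pi_{jk}(\la_k-\la_j)^2&=\tau_j .\label{second}
\end{align}
Consequently,
\begin{equation}\label{variance}
V_m\le\sum_{j=1}^m\tau_j\le m\ka^2 .
\end{equation}
\end{lemma}

\begin{proof}
Write $\psi=\psi_j$ and $\la=\la_j$. We let $D$ act componentwise on sections of
$\R^d\otimes S$, and we regard a local orthonormal tangent frame $e_1,\dots,e_n$
as $\R^d$-valued. Since $\tr\nabla^2x=nH$, we have
\begin{align}
\xi&:=(D-\la)(x\otimes\psi)=\sum_ie_i\otimes e_i\cdot\psi,\nonumber\\
u&:=(D^2-\la^2)(x\otimes\psi)=-nH\otimes\psi-2\sum_ie_i\otimes\nabla_{e_i}\psi .
\label{u}
\end{align}
By Parseval's identity, the left hand sides of (\ref{rule1}), (\ref{first}) and
(\ref{rule2}) are equal to $\frac1n(u,x\otimes\psi)$, $\frac1n(u,\xi)$ and
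$\frac1n\|u\|^2$, respectively.

The number $(\xi,x\otimes\psi)$ is real since $D$ is self-adjoint. It is also
imaginary since Clifford multiplication is skew-adjoint. So it vanishes, and
$$
(u,x\otimes\psi)=\big(\xi,(D+\la)(x\otimes\psi)\big)=\|\xi\|^2=n .
$$
As $H$ is perpendicular to the $e_i$, we also get
\begin{align*}
(u,\xi)&=-2\sum_i(\nabla_{e_i}\psi,e_i\cdot\psi)=2(D\psi,\psi)=2\la,\\
\|u\|^2&=n^2\int_M|H|^2|\psi|^2+4\|\nabla\psi\|^2=4\la^2+n(\mathcal K\psi,\psi).
\end{align*}
This proves (\ref{rule1}), (\ref{first}) and (\ref{rule2}). Identity
(\ref{second}) follows because
$$
(\la_k-\la_j)^2=(\mu_k^2-\mu_j^2)-2\la_j(\la_k-\la_j).
$$

Now sum (\ref{second}) over $j\le m$. The terms with $k\le m$ cancel by
antisymmetry, which leaves
$$
\sum_{j\le m<k}\pi_{jk}(\la_k-\la_j)^2=\sum_{j=1}^m\tau_j .
$$
All terms on the left are nonnegative, and $|\la_k-\la_j|\ge\mu_k-\mu_j$. This
gives (\ref{variance}).
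\end{proof}

\section{The Estimate in Arbitrary Codimension}

We keep the notation of Section 2 and put
$$
\ka_m=\left(\frac1m\sum_{j=1}^m(\mathcal K\psi_j,\psi_j)\right)^{1/2}.
$$
By (\ref{variance}) this is a real number with $\ka_m\le\ka$.

\begin{theorem}\label{gaps}
Let $M$ be a closed connected manifold of dimension $n\ge2$, isometrically
immersed in $\R^d$. Let $D$ be the Dirac operator of a Dirac bundle over $M$. Then
for all $m\ge1$
$$
\mu_{m+1}-\mu_m\le\ka_m\qquad\mbox{and}\qquad
\frac1m\sum_{j=1}^m\mu_j\le\frac n{n+1}\Big(\mu_m+\frac{\ka_m}2\Big).
$$
\end{theorem}

For $m=1$ the second inequality reads $\mu_1\le\frac n2\ka_1$. This gives

\begin{corollary}\label{spin}
Let $M$ carry any spin structure and let $D$ be its classical Dirac operator. Then
$$
\mu_1\le\frac{\sqrt n}2\,\|\II\|_{L^\infty},\qquad
\mu_{m+1}-\mu_m\le\frac1{\sqrt n}\,\|\II\|_{L^\infty}\quad(m\ge1).
$$
In particular, every interval $[a,a+\ka]$ with $a\ge(\frac n2-1)\ka$ contains an
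eigenvalue of $|D|$. \qed
\end{corollary}

If $n\not\equiv3\pmod 4$, the spectrum of $D$ is symmetric about $0$. Then such an
interval contains an eigenvalue of $D$ itself.

\medskip\noindent
{\bf Example.}
On the unit sphere $S^n\subset\R^{n+1}$ we have $\ka_m=\ka=1$. The eigenvalues of
$|D|$ are $\frac n2+l$ for $l=0,1,\dots$, with multiplicities
$2r\binom{n-1+l}{l}$, where $r=2^{[n/2]}$. Let $m=2r\binom{n+L}{n}$ be the number
of eigenvalues with $l\le L$. Then $\mu_{m+1}-\mu_m=1$, and the mean value of
$\mu_1,\dots,\mu_m$ is $\frac n2+\frac{nL}{n+1}$. So both inequalities of Theorem
\ref{gaps} are equalities for every $L$.

\begin{proof}[Proof of Theorem \ref{gaps}]
The first inequality follows from (\ref{gap}) and (\ref{variance}).

For the second, write $\la_j=\epsilon_j\mu_j$ with $\epsilon_j=\pm1$. We multiply
(\ref{first}) by $\epsilon_j$ and sum over $j\le m$:
\begin{align*}
\frac2n\sum_{j\le m}\mu_j
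&=\sum_{j<k\le m}\pi_{jk}(1+\epsilon_j\epsilon_k)(\mu_k-\mu_j)
+\sum_{j\le m<k}\pi_{jk}(\epsilon_j\epsilon_k\mu_k-\mu_j)\\
&\le2\sum_{j<k\le m}\pi_{jk}(\mu_k-\mu_j)+\sqrt{mV_m}.
\end{align*}
Formula (\ref{master}) with $b=0$ and $f_j=\max\{\mu_m-\mu_j,0\}$ shows that
$$
\sum_{j<k\le m}\pi_{jk}(\mu_k-\mu_j)\le\sum_{j\le m}(\mu_m-\mu_j).
$$
Since $\sqrt{mV_m}\le m\ka_m$, we obtain
$(2+\frac2n)\sum_{j\le m}\mu_j\le2m\mu_m+m\ka_m$.
\end{proof}

\begin{theorem}\label{rigid}
For the classical Dirac operator, $\mu_1=\frac n2\ka$ holds if and only if the
immersion is an isometry onto a round $n$-sphere in $\R^d$.
\end{theorem}

\begin{proof}
The example above shows that round spheres give equality. Conversely, assume
equality and rescale so that $\ka=1$. Changing the sign of Clifford
multiplication if necessary, we may suppose $\la:=\la_1=n/2$. Put $\psi=\psi_1$.

The numbers $\pi_{1k}$ are nonnegative and have sum $1$. By (\ref{first}) and
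(\ref{second}), $\la_k-\la$ has mean $1$ and mean square at most $1$ with respect
to these weights. Hence $\la_k=\la+1$ whenever $\pi_{1k}>0$. The section $u$ in
(\ref{u}) therefore satisfies
\begin{equation}\label{Du}
Du=(\la+1)\,u .
\end{equation}

Let $A_\nu$ be the shape operator for a normal vector $\nu$. Let $A_\alpha$ be the
shape operators for an orthonormal normal frame, and put
$B=\sum_\alpha A_\alpha^2$. Then $\tr B=|\II|^2$ and $\Ric=nA_H-B$. We
differentiate (\ref{u}), using the Ricci identity
$$
\sum_le_l\cdot\nabla^2_{e_l,X}\psi=\nabla_XD\psi+\tfrac12\Ric(X)\cdot\psi .
$$
The result is
\begin{align*}
Du={}&\sum_ie_i\otimes\big(Be_i\cdot\psi-2\la\nabla_{e_i}\psi\big)\\
&-n\la H\otimes\psi-n\sum_i\nabla^\perp_{e_i}H\otimes e_i\cdot\psi
-2\sum_{i,l}\II(e_l,e_i)\otimes e_l\cdot\nabla_{e_i}\psi .
\end{align*}

The tangential part of (\ref{Du}) now reads
$\nabla_X\psi=-\frac12BX\cdot\psi$. Thus $|\psi|$ is constant, and
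$D\psi=\frac n2\psi$ gives $|\II|^2=\tr B=n$. In the normal part of (\ref{Du}) we
take the real inner product with $\psi$. This gives $\sum_i\II(e_i,Be_i)=nH$, that
is,
\begin{equation}\label{orth}
\tr\big(A_\nu(B-\mathrm{Id})\big)=0\qquad\mbox{for all normal vectors }\nu .
\end{equation}
Since $|\psi|$ is constant, the Lichnerowicz formula gives, at every point,
$$
n^2=|B|^2+n^2|H|^2-n .
$$

Denote trace-free parts by a superscript $\circ$. Put
$C=\sum_\alpha(A_\alpha^\circ)^2$ and $t=\tr C=n(1-|H|^2)$, so that $0\le t\le n$.
The last formula says $|B^\circ|^2=nt$. On the other hand,
$B^\circ=C^\circ+2A_H^\circ$, and $B^\circ=B-\mathrm{Id}$ is orthogonal to
$A_H^\circ$ by (\ref{orth}). Hence $|B^\circ|\le|C^\circ|$. As $C$ is positive
semidefinite,
$$
nt=|B^\circ|^2\le|C^\circ|^2\le\Big(1-\frac1n\Big)t^2\le(n-1)\,t .
$$
So $t=0$, and $M$ is totally umbilic with $|H|=1$. The immersion is then a
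Riemannian covering of a round $n$-sphere. Since $n\ge2$, it is an isometry.
\end{proof}

\noindent
{\bf Question.}
Does $\mu_1^2\le\frac n{4\vol(M)}\int_M|\II|^2$ hold in every codimension and for
every spin structure? Our argument gives this with the weight $|\psi_1|^2$ in
place of $1/\vol(M)$.

\section{Higher Eigenvalues}

\begin{theorem}\label{weyl}
Let $M$ be a closed connected manifold of dimension $n\ge2$, isometrically
immersed in $\R^d$. Let $D$ be the Dirac operator of a Dirac bundle of rank $r$
over $M$. Define $w_k$ by {\rm(\ref{wk})} and $\ka$ by {\rm(\ref{kappa})}. Then for
every $k\ge1$
$$
|\mu_k-w_k|\le\min\left\{(n+2)\,\ka,\ \
\frac\ka2+\frac{(n+2)^2\ka^2}{w_k}\right\}.
$$
For the classical Dirac operator, $r=2^{[n/2]}$ and
$\ka=\|\II\|_{L^\infty}/\sqrt n$.
\end{theorem}

\noindent
{\bf Example.}
For the unit sphere we have $\Lambda=2r/n!$. At $m=2r\binom{n+L}n$ this gives
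$$
w_m=\big((L+1)\cdots(L+n)\big)^{1/n}=L+\frac{n+1}2+o(1)\qquad(L\to\infty).
$$
Since $w_{m+1}-w_m\to0$, we find
$$
\mu_m-w_m\to-\frac12,\qquad\mu_{m+1}-w_{m+1}\to\frac12 .
$$
So the term $\ka/2$ cannot be improved on either side. Furthermore,
$w_1=(n!/2r)^{1/n}\le(n+1)/\sqrt8$, while $\mu_1=n/2$. A bound valid for all $k$
must therefore grow linearly in $n$.

\begin{proof}[Proof of Theorem \ref{weyl}]
By Lemma \ref{rules} and (\ref{local}) we are in the setting of Section 1, with
$|\tau_j|\le\ka^2$ and $V_m\le m\ka^2$. Corollary \ref{abstract}(a) gives the
assertion.
\end{proof}

\begin{corollary}\label{willmore}
For the classical Dirac operator put
$$
\bar\ka=\left(\frac1{n\vol(M)}\int_M|\II|^2\right)^{1/2}.
$$
Then
$$
\limsup_{k\to\infty}\,(\mu_{k+1}-\mu_k)\le\bar\ka,\qquad
\limsup_{k\to\infty}\,|\mu_k-w_k|\le\frac{\bar\ka}2 .
$$
Both are equalities for round spheres.
\end{corollary}

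\begin{proof}
By (\ref{local}) we have $\ka_m\to\bar\ka$. Now apply Theorem \ref{gaps}, and
Corollary \ref{abstract}(b) together with (\ref{variance}).
\end{proof}

For a surface, $|\II|^2=4|H|^2-2K$, where $K$ is the Gauss curvature. The
Gauss--Bonnet theorem gives
$$
\bar\ka^2=\frac2{\mathrm{area}(M)}\left(\int_M|H|^2-\pi\chi(M)\right).
$$
Thus the Willmore functional, which bounds the bottom of the spectrum in Theorem
\ref{baer}, also controls the deviation from Weyl's law at the top.

\section{The Laplace--Beltrami Operator}

In this section $M$ need not be spin or orientable. Let
$0=E_1<E_2\le E_3\le\cdots$ be the eigenvalues of the Laplacian $\Delta$ on
functions. Put $\mu_j=\sqrt{E_j}$, and define $w_k$ by (\ref{wk}) with $r=1$.

\begin{theorem}\label{laplace}
Let $M$ be a closed connected manifold of dimension $n\ge2$, isometrically
immersed in $\R^d$, and let $A=\|\II\|_{L^\infty}$. Then for every $k\ge1$
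$$
\sqrt{E_{k+1}}-\sqrt{E_k}\le13A,\qquad\big|\sqrt{E_k}-w_k\big|\le13(n+2)A .
$$
\end{theorem}

On the unit sphere the first gap equals $A$. So the first estimate is optimal up
to a factor independent of $n$ and $d$.

\begin{proof}
Let $\phi_j$ be a real orthonormal eigenbasis and put
$U_j=dx(\operatorname{grad}\phi_j)$. Consider the vectors
$$
X_{jk}=\int_Mx\,\phi_j\phi_k,\qquad H_{jk}=\int_MH\,\phi_j\phi_k,\qquad
T_{jk}=\int_MU_j\,\phi_k
$$
in $\R^d$. We set $p_{jk}=\frac1n|X_{jk}|^2$ and $G_{jk}=E_k-E_j$. As before,
(\ref{growth}) holds.

From $(\Delta-E_j)(x\phi_j)=-nH\phi_j-2U_j$ we obtain
\begin{equation}\label{GX}
G_{jk}X_{jk}=-nH_{jk}-2T_{jk}.
\end{equation}
Integration by parts gives
$$
\big((\Delta-E_j)(x\phi_j),x\phi_j\big)=\int_M|dx|^2\phi_j^2=n,
$$
which is (\ref{rule1}). Since $H\perp U_j$, formula (\ref{GX}) gives (\ref{rule2})
with $\tau_j=n\int_M|H|^2\phi_j^2$. We have $n|H|^2\le A^2$, hence
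\begin{equation}\label{Hsum}
0\le\tau_j=n\sum_k|H_{jk}|^2\le A^2 .
\end{equation}
By (\ref{gap}) and Corollary \ref{abstract}(a), it remains to prove
$V_m\le(13A)^2m$.

Let $v=\operatorname{grad}\phi_j$. Then $|dU_j|^2=|\nabla^2\phi_j|^2+|\II(v,\cdot)|^2$.
Bochner's formula and the Gauss equation yield
\begin{align}
\sum_kG_{jk}|T_{jk}|^2&=\int_M\big(|dU_j|^2-E_j|U_j|^2\big)
=\int_M\big(|\II(v,\cdot)|^2-\Ric(v,v)\big)\nonumber\\
&=\int_M\big(2|\II(v,\cdot)|^2-n\langle H,\II(v,v)\rangle\big)
\le(2+\sqrt n)A^2E_j .\label{boch}
\end{align}
Comparing (\ref{GX}) for $(j,k)$ and for $(k,j)$, we get
$T_{jk}+T_{kj}=-nH_{jk}$ and $T_{jk}-T_{kj}=-G_{jk}X_{jk}$. Therefore
$$
|T_{jk}|^2-|T_{kj}|^2=nG_{jk}\langle X_{jk},H_{jk}\rangle .
$$

Fix $m$, and put $z=\mu_{m+1}>0$ and $\theta_m=\max_{l\le m}V_l/l$. Summing
(\ref{boch}) over $j\le m$ gives
\begin{equation}\label{Tcut}
\sum_{j\le m<k}G_{jk}|T_{jk}|^2\le(2+\sqrt n)A^2z^2m
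+n\sum_{j<k\le m}G_{jk}^2|X_{jk}||H_{jk}| .
\end{equation}
For $j<k\le m$ we have $G_{jk}^2\le4z^2(\mu_k-\mu_j)^2$ and
$G_{jk}=\sum_{l=j}^{k-1}(E_{l+1}-E_l)$. Hence
$$
\sum_{j<k\le m}G_{jk}^4|X_{jk}|^2=n\sum_{j<k\le m}\pi_{jk}G_{jk}^3
\le4nz^2\sum_{l<m}(E_{l+1}-E_l)V_l\le4nz^4m\,\theta_m .
$$
By (\ref{Hsum}) and symmetry, $\sum_{j<k\le m}|H_{jk}|^2\le mA^2/(2n)$. The
Cauchy--Schwarz inequality now bounds the last term of (\ref{Tcut}) by
$nz^2mA\sqrt{2\theta_m}$.

For $j\le m<k$ we have
$$
\frac{\mu_k-\mu_j}{\mu_k+\mu_j}\le\min\Big\{1,\frac{G_{jk}}{z^2}\Big\}.
$$
Using (\ref{GX}), (\ref{Hsum}) and (\ref{Tcut}), we conclude
\begin{align*}
V_m&=\frac1n\sum_{j\le m<k}|G_{jk}X_{jk}|^2\,\frac{\mu_k-\mu_j}{\mu_k+\mu_j}\\
&\le2n\sum_{j\le m<k}|H_{jk}|^2+\frac8{nz^2}\sum_{j\le m<k}G_{jk}|T_{jk}|^2\\
&\le m\left(2A^2+\frac{8(2+\sqrt n)}nA^2+8A\sqrt{2\theta_m}\right).
\end{align*}
The sequence $\theta_m$ is nondecreasing and $n\ge2$. It follows that
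$\theta_m\le16A^2+8\sqrt2\,A\sqrt{\theta_m}$, and so $\sqrt{\theta_m}\le13A$.
\end{proof}

\end{document}
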